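\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand*\eps{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\dock}{\operatorname{dock}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Origami Design with Rivers Is Hard to Approximate,\\ but Only by a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For three decades, the circle/river method (or tree method) of Lang \cite{lang} and Meguro has been a basic tool of algorithmic origami design. The designer draws a weighted tree as a stick figure of the subject. Each leaf edge claims a circle of paper, each inner edge claims a band of constant width called a river, and a crease pattern is derived from a packing of these objects. A tighter packing gives a larger model.

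In 2010, Demaine, Fekete and Lang \cite{dfl} proved that the best packing is NP-hard to find, even without rivers. A designer, however, would be content with a nearly optimal one. They gave a constant-factor approximation for circles alone, and left open how to approximate the paper size when rivers are present. Circle packing has since received a polynomial-time approximation scheme \cite{mpssw}. For general trees, we are aware of neither a constant-factor algorithm nor any obstacle to an approximation scheme.

One might expect the scheme to extend to rivers. Exact hardness proofs for packing depend on fine differences in size, which vanish once the paper may grow by a factor $1+\eps$.

In this paper, we show that it does not extend. There is a constant $\eps_0>0$ such that no polynomial-time algorithm approximates the paper size within $1+\eps_0$, unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}=\bigcap_{\kappa>0}\mathrm{DTIME}(2^{n^\kappa})$. This assumption is stronger than $\mathrm P\ne\mathrm{NP}$, and it follows from the Exponential Time Hypothesis. We also give a polynomial-time constant-factor approximation for all trees, together with a one-line recursion that determines the necessary paper size up to a constant factor. Thus, under the stated assumption, the best achievable approximation ratio for circle/river design is a constant greater than~1.

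\section{Circle-River Design}
\label{sec:design}

Let $T$ be a tree with positive edge weights and path metric $d$. A \emph{placement} assigns a point $p_u$ of the plane to every leaf $u$, such that
\[
|p_u-p_{u'}|\ge d(u,u')\qquad\text{for all leaves }u,u'.
\]
The optimization step of the tree method asks for the side length $\opt(T)$ of the smallest square containing a placement. This is the reciprocal of the optimal scale in \cite{lang,dfl}.

Root the tree, and let $w_v$ be the weight of the edge above $v$. The root never counts as a leaf, and every node counts as lying below itself. Given a placement, let $\Omega_v(t)$ be the union of the open disks $B(p_u,d(u,v)+t)$ over all leaves $u$ below $v$. Then $\Omega_v(0)$ is the disjoint union of the sets $\Omega_c(w_c)$ over the children $c$ of $v$. The set $\Omega_v(w_v)\setminus\Omega_v(0)$ is the river or circle of the edge above $v$, and
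\begin{equation}\label{eq:river}
|\Omega_v(t)|-|\Omega_v(0)|=\int_0^{t}\Per\Omega_v(t')\,dt'.
\end{equation}
Here $\Per$ is perimeter, and $|\cdot|$ denotes the area of a region or the length of a boundary set. We call $\Omega_{\rm root}(0)$ the \emph{footprint}, and write $\fp(T)$ for the infimum of its area over all placements.

By (\ref{eq:river}), a thin river uses area proportional to its length. This suggests an auxiliary problem. Let $G$ be a rooted tree with positive integer weights, in which some non-root nodes $v$ carry a \emph{load} $m_v>0$. A \emph{layout} is a partition of the plane into regions $A_v$ of finite perimeter, one per node. All regions are bounded except that of the root, which is the \emph{exterior}. The \emph{cost} of a layout is
\[
E=\sum_{v\ne\rm root}w_v\Per\Big(\bigcup_{v'\text{ below }v}A_{v'}\Big)
 =\sum_{\{v,v'\}}d(v,v')\,|\partial A_v\cap\partial A_{v'}|.
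\]
The regions of unloaded non-root nodes are \emph{gaps}. The \emph{area error} of a loaded node is $\big||A_v|-m_v\big|$. For a penalty $\Lambda$ to be fixed later, let $E^*$ be $E$ plus $\Lambda$ times the sum of the area errors.

Throughout, $\partial$ is the reduced boundary, $\nu$ is the outer normal, and $x^-=\max(-x,0)$. We use the standard calculus of sets of finite perimeter \cite{afp}: the divergence theorem, slicing, the coarea formula, compactness, lower semicontinuity and isoperimetric inequalities. We also use the following facts.
\begin{itemize}
\item[(T1)] If $|A_n|\to m>0$ and $\Per A_n\to2\sqrt{\pi m}$, then translates of the $A_n$ converge in measure to a disk \cite{fmp}.
\item[(T2)] If $A_n\to A$ in measure and $\Per A_n\to\Per A$, then the distribution of $(x,\nu(x))$ with respect to boundary length converges weakly \cite[Theorem~2.39]{afp}.
\item[(T3)] A sequence of partitions of a square with bounded total perimeter, with parts ordered by decreasing area, has a subsequence converging in measure to a countable partition of finite total perimeter \cite[Theorem~4.19]{afp}.
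\end{itemize}

\section{Packing and Approximation}

Packing circles into a square is now well understood from the viewpoint of approximation. Fekete, Morr and Scheffer \cite{fms} found the optimal worst-case density. Miyazawa et al.\ \cite{mpssw} pack circles into the optimal number of slightly enlarged bins, which yields a $(1+\eps)$-approximation of the smallest square by binary search.

The closest work on hierarchies comes from metric embeddings and visualization. B\u{a}doiu et al.\ \cite{bcis} used a recursive isoperimetric estimate to bound the space needed by a non-contracting embedding of an ultrametric. The lower bound in Section~\ref{sec:positive} adapts their argument to trees. De Berg, Onak and Sidiropoulos \cite{bos} combined that estimate with fat rectangular partitions, with a loss that grows with the depth. De Berg, Speckmann and van der Weele \cite{bsw} constructed treemaps whose aspect ratio is independent of the depth, but treemaps leave no room for rivers.

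Our reduction starts from {\sc 3-Dimensional Matching}. An instance consists of disjoint $N$-element sets $V_1,V_2,V_3$ and a set of triples in $V_1\times V_2\times V_3$.

\begin{prop}[Petrank \cite{petrank}]\label{prop:3dm}
There are constants $k$ and $\eps_1>0$ for which the following is NP-hard. Given an instance in which every element lies in at most $k$ triples, distinguish the \emph{yes case}, with $N$ disjoint triples, from the \emph{no case}, with at most $(1-\eps_1)N$ disjoint triples.
\end{prop}

We first prove a constant gap for the cost of layouts. The basic objects are small \emph{locks} and \emph{keys}, which save boundary length when their sizes agree (Section~\ref{sec:locks}). The same physical principle underlies the lock-and-key colloids of Sacanna et al.\ \cite{sicp}. Sets of sizes serve as names for the elements, and the symmetric 3-pockets of \cite{dfl} limit which elements can meet (Section~\ref{sec:rocks}). Section~\ref{sec:gaps} shows that small gaps do not help.

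The corresponding rivers cover only a tiny fraction $\mu$ of the paper, so this alone says little about paper size. We therefore fill every region with small copies of the whole construction, to depth about $1/\mu$ (Section~\ref{sec:square}). Because only $O(\log N)$ closely spaced sizes are needed, this depth is an arbitrarily small power of $N$ (Section~\ref{sec:encoding}). The algorithm in Section~\ref{sec:positive} depends only on Section~\ref{sec:design}.

\section{Locks and Keys}
\label{sec:locks}

Fix a positive integer $q$. The sizes of locks and keys will be at most $1/10$ and belong to one geometric progression of ratio $1+1/q$. Let $W$ be a large integer and $\tau=W^{-2}$. In this section and the next, constants in $O(\cdot)$ may depend on $q$, but not on $W$ or $N$.

Put $\rho=\sqrt2-1$. The \emph{ideal key} is a disk of radius $\rho$. To obtain the \emph{ideal lock}, take the unit disks centered at $(\pm1,0)$, add the square with corners $(\pm1,0),(0,\pm1)$, and remove the disks of radius $\rho$ centered at $(0,\pm1)$. The result is shaped like a peanut. Its boundary is a simple $C^1$ curve, made of two convex arcs of length $3\pi/2$ and two concave arcs of length $\ell=\pi\rho/2$. Its perimeter is $p=3\pi+\pi\rho<4\pi$, and a key fits exactly against either concave arc.

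The normals of the ideal lock cover the unit circle with density 1, plus an additional density $\sqrt2$ on two opposite quarter circles. Hence, for every unit vector $e$,
\begin{equation}\label{eq:shadow}
\int(\nu\cdot e)^-\le 2+\sqrt2\cdot\sqrt2=4.
\end{equation}

\begin{lemm}\label{le:peanut}
Suppose that $P$ contains two disjoint open unit disks, and that neither its area nor its perimeter exceeds that of the ideal lock. Then $P$ is congruent to the ideal lock, up to a null set.
\end{lemm}

\proof
Let the centers be $(\pm(1+h),0)$ with $h\ge0$, and put $x_0=h+\rho/\sqrt2$. Define an odd continuous function $f$ by the values $0$ on $[0,h]$, $(x-h)/\rho$ on the \emph{inner} interval $[h,x_0]$, $1+h-x$ on the \emph{outer} interval $[x_0,h+2]$, and $-1$ beyond. Let $P_{\rm out}$ be the part of $P$ over the outer interval and its mirror image. Let $n(x)$ count the boundary points with abscissa $x$. Then
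\begin{align*}
\Per P&\ge\int_{\partial P}\Big(-f\nu_1+\sqrt{1-f^2}\,|\nu_2|\Big)
=-\int_Pf'+\int n\sqrt{1-f^2}\,dx\\
&\ge(1+1/\rho)|P_{\rm out}|-|P|/\rho+\int n\sqrt{1-f^2}\,dx.
\end{align*}
Since $P$ contains the disks, $|P_{\rm out}|$ is at least its value for the ideal lock, and $n\ge2$ on the inner and outer intervals. All these estimates are equalities for the ideal lock, so they must be equalities for $P$.

Consequently $P$ lies over the inner and outer intervals, agrees with the disks over the outer ones, and has $n=2$ and $\nu_1=-f$. This determines the slopes of its upper and lower boundary and excludes vertical segments. So $P$ consists of the two halves of the ideal lock, shifted by $\pm h$. The neck has positive width, which forces $h=0$.
\qed

We now represent these shapes by subtrees, called \emph{pieces}, using two large weights $w,w'$. A \emph{key of size $r$} is a node of load $\pi\rho^2r^2$. A \emph{lock of size $r$} is a node with two children of load $\pi r^2$, joined to it by edges of weight $w'$. The lock node itself is loaded with the remaining area of the ideal lock scaled by $r$. Every piece hangs from its parent by an edge of weight $w$, which we count as part of the piece.

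In a layout, we identify a piece $P$ with the union of its regions. Let $E_P$ be the part of $E^*$ that comes from its edges and area errors, and let $E_P^0$ be the value for the ideal shape.

We say that a boundary set \emph{$\tau$-follows} a closed curve at size $r$ if, after discarding length at most $\tau r$, the remaining \emph{regular} points have these properties:
\begin{itemize}
\item each regular $x$ is within $\tau r$ of its nearest point $\hat x$ on the curve, and $|\nu(x)-\nu(\hat x)|\le\tau$;
\item for every arc $J$ of the curve, the regular points with $\hat x\in J$ have length at most $|J|+\tau r$.
\end{itemize}
A piece is \emph{good} if its boundary $\tau$-follows a copy of its ideal boundary and its perimeter is within $\tau r$ of the ideal one. For a lock we also require $\int_{\partial P}(\nu\cdot e)^-\le(4+\tau)r$ for all unit vectors $e$. Other pieces are \emph{bad}.

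\begin{lemm}\label{le:rigid}
For every $W$ there are integers $w,w'$ with the following property. If $\Lambda r\ge3w'$, then every piece of size $r$ has $E_P\ge E_P^0-\tau r$, and every bad one has $E_P\ge E_P^0+W^2(r+\Per P)$.
\end{lemm}

\proof
Scale to $r=1$, and let $p_0$ be the ideal perimeter. Let $h$ be the sum of the area errors in $P$ and, for a lock, of the deficits $\Per A-2\sqrt{\pi|A|}$ of its two child regions. Then
\begin{equation}\label{eq:piece}
E_P-E_P^0\ge w(\Per P-p_0)+w'h.
\end{equation}

Consider a sequence of pieces with $h\to0$ and $\limsup\Per P\le p_0$. We claim that, up to isometries, a subsequence converges in measure to the ideal shape. For keys this is (T1). For locks, (T1) shows that the two child regions approach unit disks. These stay at bounded distance, since otherwise the perimeter would be at least $4\pi-o(1)$. Lemma~\ref{le:peanut} then identifies a local limit of $P$ as the ideal lock, which accounts for all the area. This proves the claim. By lower semicontinuity the perimeters converge too, so by (T2) and (\ref{eq:shadow}) the pieces are eventually good.

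Hence there is $h_0>0$ such that bad pieces with $h\le h_0$ have $\Per P\ge p_0+h_0$. Choose $w\ge W^2$ with $w(x-p_0)\ge W^2(1+x)$ for all $x\ge p_0+h_0$. By the claim, there is a positive $h_1\le h_0$ such that $h\le h_1$ implies $\Per P\ge p_0-\tau/w$. Take $w'\ge(wp_0+W^2)/h_1$. Both assertions follow from (\ref{eq:piece}), considering $h\le h_1$ and $h>h_1$ separately.
\qed

A \emph{docking point} is a point that is regular for a good lock and for a good key of the same size, and whose nearest point on the ideal lock lies on a concave arc. Let $\dock P$ be the length of the docking points of a lock $P$. All other contacts are negligible.

\begin{lemm}\label{le:contact}
(a) Let two boundary sets $\tau$-follow ideal pieces, or unit circles at size~1, and have opposite normals where they meet. If their sizes are $r\le r'$, then their common regular points that are not docking points have length $O(\tau r)$. This holds for every small tolerance $\tau$.

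(b) In any layout, the contacts between good pieces, other than docking points, have total length $O(\tau\sum_P r)$.
\end{lemm}

\proof
(a) Take one circular arc from each ideal curve. Let their centers be $z,z'$ and their radii $R,R'$, counted as negative for concave arcs. A common regular point $x$ belonging to these arcs satisfies
\[
x=z+R\nu+O(\tau r)=z'-R'\nu+O(\tau r').
\]
Since $\rho$ is irrational, it is not a power of $1+1/q$. So $|R+R'|=\Omega(r')$, except for a concave arc and a key of the same size. Outside that case, $\nu$ is determined up to $O(\tau)$. This confines $\hat x$ to $O(1)$ arcs of length $O(\tau r)$.

(b) We must bound the number of larger neighbors of a piece. There is an absolute $c>0$ such that regular points of a good piece $P$ at distance at most $cr$ have normals within $60^\circ$ of each other. Call a regular point $x$ \emph{thin} if $V(t)=|P\cap B(x,t)|$ is less than $t^2/10$ for some $t\le cr$.

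Let $m(t)=|\partial P\cap B(x,t)|$. The isoperimetric inequality gives $2\sqrt{\pi V}\le V'+m$. If $m\le4V'$ held for almost all $t\le cr$, integration would give $V(t)\ge\pi t^2/25$. So every thin point is the center of a disk $B$ with $V'<m/4$. If $i$ is the irregular length in $B$, the divergence theorem gives
\[
(m-i)/2-i\le\nu(x)\cdot\int_{\partial P\cap B}\nu\le V'<m/4,
\]
and thus $m<6i$. By the Besicovitch covering theorem, the thin points of $P$ have length $O(\tau r)$.

Discard all irregular and thin points. A piece at least as large as $P$ that still touches $P$ occupies area $\Omega(r^2)$ in a fixed disk of radius $O(r)$. There are only $O(1)$ such pieces, and (a) applies to each.
\qed

\section{Rocks and Pockets}
\label{sec:rocks}

Consider an instance from Proposition~\ref{prop:3dm} with $N$ large. Put
\[
L=\lceil\log_23N\rceil,\qquad\theta=\frac1{600(k+1)},\qquad Q=4^{1/\theta},\qquad\lambda=\frac{2^{-k}}{100(k+2)}.
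\]
Give each of the $3N$ elements $a$ a word $a_1\dots a_L$ over $\{1,\dots,Q\}$, so that different words agree in fewer than $\theta L$ positions. This can be done greedily, as each word excludes at most a fraction $2^LQ^{-\theta L}=2^{-L}$ of all words.

Label the first $LQ2^k$ numbers $L^{-2}(1+1/q)^{-i}$, $i\ge0$, as $r(l,x,\omega)$, where $1\le l\le L$, $1\le x\le Q$ and $\omega\in\{0,1\}^k$. These are our sizes. Let $r_{\max}=L^{-2}$ and $r_{\min}$ be the extreme ones, and set
\[
\delta=1/\lceil1/r_{\min}\rceil,\qquad\Lambda=\delta^{-2}.
\]
The \emph{bunch} $(a,\omega)$ of locks, or of keys, has $\lfloor\lambda/(Lr)\rfloor$ pieces of size $r=r(l,a_l,\omega)$ for each position $l$. Each position contributes total size $(1-o(1))\lambda/L$.

The root of the tree $G$ has one child, the \emph{hub}, at distance 2. Two kinds of subtrees hang from the hub.
\begin{itemize}
\item A \emph{rock} named $a$ has a top node at distance $W-2$ from the hub. Its children are a \emph{core} of load $\pi$ at distance $W$, and the locks of all bunches $(a,\omega)$. There is one rock for each element of $V_1$. Each element of $V_2\cup V_3$ has two rocks, its \emph{guards}.
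\item The \emph{pool} $Y_b$ of an element $b\in V_2\cup V_3$ has a top node at distance 1 from the hub. Its children are keys and a \emph{liquid} at distance 1. The load of the liquid is $A_0=\sqrt3-\pi/2$, the area of the pocket between three touching unit disks.
\end{itemize}
The pool $Y_b$ has two copies of every key bunch $(b,\omega)$. Number the triples containing each $a\in V_1$. The pool also has one copy of $(a,\omega)$ if, for some $i$, the $i$th triple of $a$ contains $b$, and $\omega_i=0$ (for $b\in V_2$) or $\omega_i=1$ (for $b\in V_3$). Such complementary half-cubes are familiar from the hardness of {\sc Set Cover} \cite{ly}. The pieces in any rock or pool have total size at most $1/100$. The hub and the top nodes are unloaded.

Consider a layout without gaps, and identify rocks and pools with the unions of their regions. The \emph{rim} $\Gamma_X$ of a rock $X$ is the part of the boundary of its core that does not touch its own locks. The edges outside the pieces contribute
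\begin{equation}\label{eq:cost}
W\sum_{\rm locks}\Per P+\sum_{\rm keys}\Per P+2W\sum_X|\Gamma_X|
\end{equation}
to the cost, plus the following corrections per unit length of contact. Distances in the table omit the edges of pieces.
\begin{center}\small
\begin{tabular}{lll}
contact & distance & correction\\\hline
lock with own core, liquid or exterior & $W$ & $0$\\
rim with liquid or exterior & $2W$ & $0$\\
key with own liquid & $1$ & $0$\\
lock with key & $W-1$ & $-2$\\
lock with lock & $0$ or $2W-4$ & $-2W$ or $-4$\\
key with key & $0$ or $2$ & $-2$ or $0$\\
rim with key, lock, rim & $2W-1$, $3W-4$, $4W-4$ & $-2$, $-4$, $-4$\\
key with other liquid or exterior & $3$ & $+2$\\
liquid with other liquid or exterior & $4$ & $+4$
\end{tabular}
\end{center}
There are $5N$ rocks, and our target cost is
\[
E_0=\sum_PE_P^0+\sum_{\rm locks}\big(W(p-8)-2\ell\big)r+\sum_{\rm keys}2\pi\rho r+20\pi WN.
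\]

\begin{lemm}\label{le:yes}
In the yes case, there is a layout without gaps of cost at most $E_0$. Its pieces are ideal, and each core and liquid has area between $m_v-O(r_{\max})$ and $m_v$.
\end{lemm}

\proof
Let $(a,b,c)$ belong to a perfect matching and be the $i$th triple of $a$. Draw a unit disk for the rock $a$. Surround it by touching unit disks in directions $\pm30^\circ$ for the guards of $b$, and $180^\circ\pm30^\circ$ for the guards of $c$. This \emph{bow tie} has two pockets, which we give to $Y_b$ and $Y_c$.

Place each lock with both ends of its long axis on the circle of its rock, centered in a private arc of length $5r$ near the middle of a side of a pocket. The locks of a guard face its pocket. The bunch $(a,\omega)$ faces $Y_b$ if $\omega_i=0$, and $Y_c$ otherwise. Each lock then receives a key of its size from the pool it faces. Put the unused keys near the centers of the pockets, separated by distances comparable to their sizes. Cores and liquids fill the remainder of the disks and pockets.

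Each rim has length at most $2\pi-4\sum r$. The only correction is $-2\ell r$ for each lock.
\qed

The central step of the reduction is the converse.

\begin{lemm}\label{le:no}
There is a $W$, depending only on $q$, such that for all large $N$, every layout without gaps has $E^*\ge E_0+N/W$ in the no case.
\end{lemm}

\proof
Otherwise, let $W\to\infty$ and choose a counterexample for each $W$; all $o(\cdot)$ terms refer to this sequence. We may take $N$ as large as we like in terms of $W$. In particular, we may assume that Lemma~\ref{le:rigid} applies, that $\Lambda\ge6W$, that $Wr_{\max}^{1/4}\to0$, and that the area errors sum to $o(N)$. We will find $N-o(N)$ disjoint triples.

\medskip\noindent\emph{Step 1: A single rock.}
Let $X$ be a rock with core $D$. Let $\beta_X$ be the sum of $r+\Per P$ over its bad locks. Let $\Gamma'\supseteq\Gamma_X$ be $\partial D$ without the regular points of the good locks of $X$. Put
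\[
M=|\Gamma'|+(4+\tau)\sum_{\text{good locks of }X}r,\qquad t_X=M+3\big||D|-\pi\big|-2\pi.
\]
Suppose $t_X\le1$, so that $\Per D=O(1)$. Convolve the indicator of $D$ with a smooth probability kernel of width $h=\sqrt{r_{\max}}$. This changes it by $O(h)$ in $L^1$. The set $\Gamma'$ contributes at most $|\Gamma'|$ to the $L^1$ norm of the gradient. The regular points of a good lock that lie on $\partial D$ have diameter $O(r)$, and $|\int\nu|\le(4+\tau)r$ over them. They therefore contribute at most $(4+\tau)r+O(r^2/h)$.

By the coarea formula, some superlevel set, at a level between $\sqrt h$ and $1-\sqrt h$, has perimeter at most $M+O(\sqrt h)$. It differs from $D$ by area $O(\sqrt h)$. The isoperimetric inequality now gives $t_X\ge-O(\sqrt h)=-o(1/W)$ for every rock.

Call $X$ \emph{good} if $t_X,\beta_X\le W^{-1/2}$. By (T1), the core of a good rock differs by area $o(1)$ from a unit disk. Center this disk at the origin and let $e=x/|x|$. We claim the following, uniformly over good rocks.
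\begin{itemize}
\item[(i)] All but length $o(1)$ of $\partial X$ is within $o(1)$ of the unit circle, and $\int_{\partial X}(\nu\cdot e)^-=o(1)$.
\item[(ii)] For every measurable set $J$ of directions, the part of $\partial X$ in these directions has $\int|\nu\cdot e|\le|J|+o(1)$.
\item[(iii)] The rim $o(1)$-follows the unit circle.
\item[(iv)] The locks of $X$ satisfy $\sum\max(\dock P-\ell r,0)=o(1)$.
\end{itemize}

Take a smooth $\chi\ge0$ supported in $(1/2,3/2)$, with unique maximum $\chi(1)=1$. By the divergence theorem, the flux of $\chi(|x|)e$ out of $D$ is $2\pi-o(1)$. The flux through $\Gamma'$ is at most $|\Gamma'|$, and the flux through the regular points of a good lock is at most $(4+\tau)r+O(r^2)$. These bounds sum to at most $2\pi+o(1)$, so their total slack is $o(1)$.

It follows that, apart from length $o(1)$, the set $\Gamma'$ is within $o(1)$ of the circle and has $\nu=e+o(1)$. Also, apart from locks of total size $o(1)$, the regular points of the locks are within $o(1)$ of the circle. Finally, $D$ covers nearly all of the inward-facing boundary of the locks: $\sum_P\int_{\partial P\setminus\partial D}(\nu\cdot e)^-=o(1)$. This proves (i).

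Along a radial segment from radius $1/2$ to $3/2$, exits from $X$ and entries into $X$ alternate. Integrating their numbers over $J$ and using (i) gives (ii). Together with the description of $\Gamma'$, this gives (iii).

For (iv), fix $\sigma>0$. Docking points with $\nu\cdot e<-\sigma$ have length $o(1)$ by (i). The two concave arcs of a lock have opposite normals, and $e$ varies by $o(1)$ over a lock near the circle. So the other docking points of such a lock have length at most $(\ell+O(\sigma)+o(1))r$. Now let $\sigma\to0$.

\medskip\noindent\emph{Step 2: Almost every lock is docked.}
Let $\beta$ be the sum of $r+\Per P$ over all bad pieces. Let $Z$ be the length of the contacts of rims with pieces or rims, and let $Z^+$ be the length of the contacts in the last two rows of the table. Lemmas~\ref{le:rigid} and~\ref{le:contact}(b), together with (\ref{eq:cost}), give
\begin{align*}
E^*-E_0\ge{}&(W^2-O(W))\beta+2W\sum_Xt_X+2Z^+\\
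&+2\sum_{\rm locks}(\ell r-\dock P)-4Z-O(W\tau N).
\end{align*}
The centers of good rocks are at least $2-o(1)$ apart, so only $O(1)$ of them are near any point. By (iii) and Lemma~\ref{le:contact}(a),
\[
Z\le\beta+\sum_{X\ \rm bad}|\Gamma_X|+o(N).
\]
The rim and docking points of a bad rock have length $O(1+|t_X|)$, whereas $W^2\beta_X/2+2Wt_X\ge\sqrt W(1+|t_X|)$. For good rocks we have (iv) and $Wt_X\ge-o(1)$. Since $E^*-E_0<N/W$, the following are all $o(N)$: the quantities $\beta$ and $Z^+$, the number and total perimeter of the bad rocks, and the sum of $|\ell r-\dock P|$ over the locks of good rocks.

\medskip\noindent\emph{Step 3: A pool serves three rocks.}
Take the union of the boundaries of the pools. Remove the points that lie on the boundary of a good rock and are close to its circle in the sense of (i). Call the remainder $\Delta$. By Step~2 and Lemma~\ref{le:contact}(b), $|\Delta|=o(N)$.

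By Markov's inequality, all but $o(N)$ rocks and pools are \emph{typical} in the following sense. A typical pool has area at most $A_0+o(1)$. A typical rock is good, its locks have $\sum|\ell r-\dock P|=o(1)$, and only length $o(1)$ of $\Delta$ lies within distance 3 of its center.

The \emph{cell} of a good rock is the Voronoi cell of its center among all such centers, cut off at distance 2. A pool \emph{serves} the rock if it occupies more than $0.3A_0$ of the cell. A typical pool serves at most three rocks, and a rock is served by at most $4\pi/(0.3A_0)<300$ pools.

We claim that a typical rock $X$ has docking length $o(1)$ with the union $V$ of the pools that do not serve it. Center $X$ at the origin, and pass to a subsequence along which the nearby centers converge. The limit cell minus the closed unit disk has at most six components, separated by the directions of touching disks. The farthest point of a component is a Voronoi vertex or is at distance 2, so its distance is at least $2/\sqrt3$. By convexity, the component has area at least $1/\sqrt3-\pi/6=A_0/3$.

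Take a smooth connected domain, compactly contained in the interior of a component, of area more than $0.31A_0$. All pool boundaries in it belong to $\Delta$. By the relative isoperimetric inequality, it is filled up to area $o(1)$ either by a single pool or by the complement of all pools. In the first case that pool serves $X$. In both cases $V$ has area $o(1)$ in the domain.

Fix $\sigma>0$, and discard the directions within $\sigma$ of a touching direction. Choose a small fixed $\sigma'>0$ such that the remaining rays stay in the interior of the limit cell up to radius $1+2\sigma'$. By the previous paragraph, there is a radius in $[1+\sigma',1+2\sigma']$ at which only $o(1)$ of these rays are in $V$. Discard those rays. Also discard the rays that meet $\Delta$ or enter $X$ between radius $1/2$ and this radius. They have measure $o(1)$ by typicality and (i).

On this segment, a remaining ray cannot pass from $X$ into $V$, since it could not leave $V$ again. Thus, up to length $o(1)$, the docking points with $V$ lie in directions of measure $O(\sigma)+o(1)$. By (ii), those with $|\nu\cdot e|>\sqrt\sigma$ have length $O(\sqrt\sigma)+o(1)$. The others obey the same bound, because good locks follow circular arcs. Letting $\sigma\to0$ proves the claim.

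\medskip\noindent\emph{Step 4: The matching.}
Let $X$ be a typical rock named $a$. For every $\omega$, some pool serving $X$ holds the bunch $(a,\omega)$. To see this, note that each pool holds bunches of at most $k+1$ names. Without $(a,\omega)$, the serving pools would have keys of size $r(l,a_l,\omega)$ for at most $300(k+1)\theta L=L/2$ positions $l$. The locks of the other positions would have docking length at least $\ell\lambda/2-o(1)$ with $V$, contradicting Step~3.

In particular, a typical guard of $b$ is served by $Y_b$. A typical rock $a\in V_1$ is served by both $Y_b$ and $Y_c$ for some triple $(a,b,c)$. Otherwise, set $\omega_i=0$ if the $V_2$-pool of the $i$th triple of $a$ does not serve it, and $\omega_i=1$ in all other cases. Then no serving pool holds $(a,\omega)$.

Choose one such triple for each typical $a$. Discard the $o(N)$ triples that involve an atypical pool or guard. Each remaining pool serves its two guards, and hence at most one further rock. So the remaining $N-o(N)$ triples are disjoint.
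\qed

\section{Filling Gaps}
\label{sec:gaps}

Rivers have positive width, so the layouts obtained from actual placements have gaps. We need to close them with a bound that is independent of the number of nodes.

\begin{lemm}\label{le:gaps}
For all $H,\eta>0$ there is a constant $C$ with the following property. For a tree of diameter at most $H$, any layout with cost $E$ and gap area $g$ can be changed on area at most $Cg$ into a layout without gaps of cost at most $(1+\eta)E$.
\end{lemm}

\proof
Regard a layout as a map $f$ from points to nodes. On $\Sigma=(-1,1)^2$, let $\phi(x)=(1-|x_1|)(1-|x_2|)$, and let $E_\phi$ denote cost with length weighted by $\phi$.

We first prove a local statement. For every $\eta'>0$ there is a $C'>4$ such that every $f$ on $\Sigma$, with cost $E_\Sigma$ and gap area $g_\Sigma$, admits an $f'$ without gaps satisfying
\begin{equation}\label{eq:local}
\max\big(E_\phi(f')-E_\phi(f),\ |\{f\ne f'\}|\big)\le\eta'E_\Sigma+C'g_\Sigma.
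\end{equation}
If the right side is at least 4, assign all of $\Sigma$ to the root. So assume $E_\Sigma\le4/\eta'$ and $g_\Sigma\le4/C'<1$. If $E_\Sigma$ is below a small constant depending on $\eta'$, then the relative isoperimetric inequality shows that one region fills all but area $O(E_\Sigma^2)$. This region is not a gap, and we give it all of $\Sigma$.

If no $C'$ works, there is therefore a sequence of counterexamples $f_n$ with $g_\Sigma\to0$ and $E_\Sigma$ bounded away from $0$ and $\infty$. Number the nodes by decreasing area and apply (T3). Distances are bounded integers, so we may also assume that each $d(i,j)$ is eventually constant, and that the cost measures converge weakly.

For each $i$, the functions $d(i,f_n(\cdot))$ converge in $L^1$, and their variation is dominated by the cost measure. Hence the limit measure is at least $d(i,j)$ times length on the interface of the limit parts $i$ and $j$. The limit partition thus has weighted cost at most $\lim E_\phi(f_n)$. Merging all but finitely many parts into the first changes its cost and areas arbitrarily little. The surviving parts have positive area, so for large $n$ their nodes are not gap nodes. This partition satisfies (\ref{eq:local}) for large $n$, a contradiction.

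Now scale the given layout so that $C'g=\eta'E$. Apply the local statement on each square $z+\Sigma$, $z\in\mathbb Z^2$, obtaining maps $f_z$. The right sides of (\ref{eq:local}) sum to at most $8\eta'E$. Choose $t$ uniformly in $[0,1]^2$, and use $f_z$ on the unit square $z+t-[0,1]^2$.

A point $x$ lies in this unit square with probability $\phi(x-z)$, and these probabilities sum to 1. So the expected cost inside the squares is at most $(1+8\eta')E$, and the expected changed area is at most $8\eta'E$. The expected cost on the seam between two adjacent squares is at most $H$ times the area on which their maps disagree. These costs sum to $O(H\eta'E)$.

For small $\eta'$, some $t$ therefore makes the sum of the new cost and the changed area at most $(1+\eta)E$. This is also a constant multiple of $g$. Both conclusions of the lemma are invariant under scaling.
\qed

\section{Square Paper}
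\label{sec:square}

Fix $W$ as in Lemma~\ref{le:no}. From now on constants may depend on $W$, and $N\to\infty$. The diameter $H$ of $G$ is constant, and $E_0=\Theta(N)$. Put
\[
\mu=\delta^3,\qquad s=\delta^4,\qquad S=20\lceil\sqrt N\rceil.
\]
For each loaded node choose an integer $n_v$ with $m_v\le n_vs^2\le m_v+2s^2$. Choose $n_{\rm root}$ so that, with the root included,
\[
\sum_vn_vs^2=S^2-\mu E_1,\qquad\text{where }E_1=E_0+\frac N{4W}+o(1).
\]

For a rooted tree $U$, define $G[U]$ as follows. Multiply the weights of $G$ by $\mu$. At the root and at every loaded node $v$, attach $n_v$ copies of $U$ scaled by $s$, identifying their roots with $v$. Finally, scale everything by $1/S$. Say that a tree \emph{fits} if it has a footprint inside a unit square. In the next two proofs we omit the final scaling.

\begin{lemm}\label{le:fit}
In the yes case, if $U$ fits, then $G[U]$ fits.
\end{lemm}

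\proof
Draw the bow ties of Lemma~\ref{le:yes} at the centers of separate $20\times20$ boxes in $[0,S]^2$. Write $v\wedge v'$ for the lowest common ancestor in $G$. Call $x\in A_v$ \emph{free} if its distance from every other region $A_{v'}$ is at least $\mu\,d(v,v\wedge v')+2s$.

The points that are not free have area at most $\mu(E_0+o(N))$. Indeed, along an interface between $A_v$ and $A_{v'}$ they form a strip of width $\mu\,d(v,v')+4s$, except near the points where arcs meet. Each piece has $O(1)$ such points, as does each unit circle, for which we put $r=1$. Outside their $\sqrt\delta\,r$-neighborhoods, distinct arcs are $\Omega(\delta^2)$ apart, which is much more than $\mu$. Each neighborhood contributes area $O(\mu\sqrt\delta\,r)$, and curvature contributes $O(\mu^2)$ per arc. These terms sum to $o(\mu N)$.

Divide $[0,S]^2$ into grid squares of side $s$. Give to $v$ the squares that contain a free point of $A_v$. They lie in $A_v$, so a loaded node receives at most $n_v$ of them. Squares given to $v$ and $v'$ are at least $\mu\,d(v,v')$ apart. This is because the $\mu\,d(v,v\wedge v')$-neighborhood of the first square meets only regions in the branch of $v\wedge v'$ that contains $v$, and likewise for the second. (If $v=v\wedge v'$, only the second neighborhood is needed.)

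A loaded node may still lack squares of total area $b_v$. Here $b_v=O(\mu r)$ within a piece, and $b_v=O(r_{\max})$ for a core or liquid. Take these squares from the exterior as a nearly square block, with an unused margin of width $H\mu$. Since $\sum(\sqrt{b_v}+\mu)=o(1)$ over one bow tie, the blocks fit beside it, and they waste only $o(\mu N)$ in total.

The total unused area is less than $\mu E_1$, so the root retains at least $n_{\rm root}$ squares. Put the footprint of each copy of $U$ into a square of its node. The distances between squares show that this is a placement of $G[U]$. Its footprint lies in $[0,S]^2$, because all squares of non-root nodes are far from the boundary.
\qed

\begin{lemm}\label{le:grow}
In the no case, if $\fp(U)\ge\alpha$ with $1/2\le\alpha\le2$, then
\[
S^2\fp(G[U])\ge\alpha(S^2-\mu E_1)+\sqrt\alpha\,\mu\Big(E_0+\frac N{2W}\Big).
\]
\end{lemm}

\proof
Consider any placement. Its footprint is the disjoint union of the rivers of $G$, of total area $F$, and the footprints of the copies of $U$. The copies at $v$ have total area $F_v\ge\alpha n_vs^2$. If the placement violates the bound, then
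\begin{equation}\label{eq:excess}
F+\sum_v(F_v-\alpha n_vs^2)<\sqrt\alpha\,\mu\Big(E_0+\frac N{2W}\Big).
\end{equation}

For each non-root node $v$ of $G$, choose $t_v\in[0,\mu w_v]$ at which $\Per\Omega_v(t_v)$ is at most its average. Assign each point to the deepest $v$ for which it lies in $\Omega_v(t_v)$, or to the root if there is none. By (\ref{eq:river}), this layout of $G$ has cost at most $F/\mu$. Each non-root region consists of the footprints of its copies and a part of the rivers.

Scale the layout by $1/\sqrt\alpha$. By (\ref{eq:excess}), its cost is less than $E_0+N/(2W)$, and its gaps and area errors total $O(\mu N)$. Lemma~\ref{le:gaps} gives a layout without gaps such that
\[
E^*\le(1+\eta)\Big(E_0+\frac N{2W}\Big)+O_\eta(\Lambda\mu N).
\]
As $\Lambda\mu=\delta\to0$, this contradicts Lemma~\ref{le:no} for a small constant $\eta$.
\qed

Let $U_0$ be a single edge of length $1/2$, rooted at one end. It fits, and $\fp(U_0)=\pi/4$. Put $U_{j+1}=G[U_j]$. In the yes case, all these trees fit.

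For the no case, choose a constant $0<\eps<1/5$, depending only on $q$, with $E_0+N/(2W)\ge(1+4\eps)E_1$. If $\fp(U_j)\ge\alpha$ and $1/2\le\alpha\le(1+2\eps)^2$, then Lemma~\ref{le:grow} gives
\[
\fp(U_{j+1})\ge\alpha+\frac{\mu E_1}{S^2}\sqrt\alpha\,\big(1+4\eps-\sqrt\alpha\big)\ge\alpha+\frac{\eps\mu E_1}{S^2}.
\]
Hence $\fp(U_K)\ge(1+2\eps)^2$ for $K=\lceil2S^2/(\eps\mu E_1)\rceil=O(1/\mu)$. The leaves of $U_K$ have distance $o(1)$ from its root, so a footprint extends only $o(1)$ beyond the paper. For large $N$ we conclude that
\begin{equation}\label{eq:gap}
\opt(U_K)\le1\ \text{ in the yes case},\qquad\opt(U_K)>1+\eps\ \text{ in the no case}.
\end{equation}

\section{Encoding the Input}
\label{sec:encoding}

It remains to bound the size of $U_K$. The numbers $k$ and $Q$ do not depend on $q$, and $1/\delta\le2L^2\exp(LQ2^k/q)$. Thus $K\le N^{C_0/q}$ for large $N$, with an absolute constant $C_0$.

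The words, the tree $G$ and the numbers $n_v$ can be computed in time polynomial in $N$. Irrational numbers enter only through the choice of the $n_v$, for which approximations suffice. Each application of $G[\cdot]$ multiplies the number of nodes by a polynomial in $N$. So $U_K$ has $2^{O(K\log N)}$ nodes, and its weights are rationals with $O(K\log N)$ bits. In Proposition~\ref{prop:3dm}, $N$ is polynomial in the length of a {\sc 3-Sat} formula, and instances with bounded $N$ can be solved directly. Taking $q$ large in (\ref{eq:gap}), we obtain our main result.

\begin{theo}\label{th:hard}
For every $\kappa>0$ there are an $\eps>0$ and a deterministic algorithm that, in time $2^{O(n^\kappa)}$, maps a {\sc 3-Sat} formula of length $n$ to a tree $T$ with $\opt(T)\le1$ if the formula is satisfiable, and $\opt(T)>1+\eps$ otherwise.

Consequently, unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$, circle/river origami design has no polynomial-time $(1+\eps_0)$-approximation for some fixed $\eps_0>0$, and it has no quasi-polynomial-time approximation scheme.
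\end{theo}

The shape of the paper plays no role. Join a large constant number $M$ of copies of $U_K$ at their roots. For a fixed convex shape, as $M$ grows, area $(1+o(1))M$ suffices in the yes case. In the no case, area $(1-o(1))(1+2\eps)^2M$ is necessary.

\begin{coro}
The same inapproximability holds for paper in the shape of any fixed convex polygon.
\end{coro}

\section{A Positive Result}
\label{sec:positive}

By Theorem~\ref{th:hard}, a constant factor is the best one can expect. We now achieve it. Root $T$ at the midpoint of a longest path, subdividing an edge if necessary. Put $R(u)=0$ for leaves, and
\[
R(v)=\Big(\sum_{c\text{ child of }v}\big(R(c)+w_c\big)^2\Big)^{1/2}
\]
for other nodes. Let $R$ be the value at the root. A packing built level by level could lose a constant factor at every level. We avoid this by recursing on a balanced subdivision of a tour of the tree.

\begin{theo}
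Every weighted tree satisfies $0.76\,R\le\opt(T)\le142\,R$. A placement in a square of side $142\,R$ can be found in polynomial time. In particular, circle/river origami design has a polynomial-time $187$-approximation.
\end{theo}

\proof
By (\ref{eq:river}) and the isoperimetric inequality, $\sqrt{|\Omega_v(t)|/\pi}$ grows at rate at least 1. Areas add at the nodes, so $\fp(T)\ge\pi R^2$. Every leaf is within $\opt(T)/\sqrt2$ of the root. The footprint of an optimal placement thus lies within this distance of the paper, and
\[
\pi R^2\le(1+2\sqrt2+\pi/2)\opt(T)^2.
\]
This proves the lower bound.

For the upper bound, regard edges as segments, and put $R(t)=R(c)+d(c,t)$ for $t$ inside the edge above $c$. Perform a depth-first tour with speed $1/R(t)$. The two traversals of this edge take time $(R(c)+w_c)^2-R(c)^2$. So the tour spends time $R(t)^2$ below any point $t$, and we may write it as $g\colon[0,R^2]\to T$.

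The \emph{spine} of an interval $I=[x,y]$ is the path from $g(x)$ to $g(y)$; let $h_I$ be its length. Since $R(t)$ is at least the distance from $t$ to any descendant,
\begin{equation}\label{eq:spine}
|I|\ge\int_{\text{spine of }I}R(t)\,dt\ge h_I^2/4.
\end{equation}

Starting with $[0,R^2]$, split every interval $I$ that visits at least two leaves. The splitting time $z$ is a point of the middle third of $I$ at which $g$ is closest to the root. It is never a visit to a leaf. If $t$ is a proper ancestor of $g(z)$, then the whole middle third is spent below $t$, so $R(t)^2\ge|I|/3$. Any later interval with endpoint $z$ has length at most $2|I|/3$. Therefore every interval $I$ of the recursion satisfies
\[
R(t)\ge\sqrt{|I|/2}\qquad\text{in the interior of its spine.}
\]

Assign to $I$ the area
\[
a(I)=10^4\Big(2|I|-\int_{\text{spine of }I}\big(R(t)-\sqrt{|I|/2}\,\big)\,dt\Big).
\]
The integrand is nonnegative, so (\ref{eq:spine}) gives $10^4|I|\le a(I)\le2\cdot10^4|I|$. If $I$ is split into $I_1$ and $I_2$, their spines cover the spine of $I$. Hence
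\begin{equation}\label{eq:margin}
a(I)-a(I_1)-a(I_2)\ge10^4h_I\big(\sqrt{|I|/2}-\sqrt{|I|/3}\,\big)\ge4h_I\sqrt{5a(I)}.
\end{equation}

We give each $I$ a rectangle of area $a(I)$ and aspect ratio at most 5, beginning with a square of side $100\sqrt2\,R$. To split $I$, shrink its rectangle about the center to area $a(I_1)+a(I_2)$. Its shorter side was at least $\sqrt{a(I)/5}$, so by (\ref{eq:margin}) this leaves a margin of at least $h_I$. Then cut across the longer side in the ratio $a(I_1):a(I_2)$. This ratio lies between $1/4$ and $4$, so both parts have aspect ratio at most 5. When an interval visits just one leaf, put that leaf at the center of its rectangle.

We claim that a leaf $u$ visited in $I=[x,y]$ is at distance at least $\max\{d(u,g(x)),d(u,g(y))\}$ from the boundary of the rectangle of $I$. For an unsplit interval, (\ref{eq:spine}) bounds this maximum by $2\sqrt{|I|}$, which is less than half the shorter side. For a split interval, induction gives the bound for one endpoint, and the margin $h_I=d(g(x),g(y))$ gives it for the other. Thus two leaves $u,u'$ that are separated at time $z$ satisfy
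\[
|p_u-p_{u'}|\ge d(u,g(z))+d(g(z),u')\ge d(u,u').
\]

Let $T$ have $n$ nodes and least weight $w_{\min}$. Leaf visits are at least $w_{\min}^2$ apart. So the recursion has depth $O(1+\log(R/w_{\min}))$, with at most $n$ intervals per level. To avoid nested radicals, round each $R(v)$ up to a rational with relative error at most $1/(1000n)$, and let the tour pause at $v$ for the extra time. Splitting times can then be chosen rational, and each $a(I)$ involves only $O(1)$ square roots. The difference between $100\sqrt2$ and $142$ absorbs this rounding, as well as rounding the coordinates to polynomially many bits.
\qed

\section{Conclusions}

The paper size for a circle/river design is determined up to a constant factor by a simple recursion, and a design of that size can be computed efficiently. Unlike for circles alone, the factor cannot be brought arbitrarily close to 1, unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$. Several questions are left open.

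\begin{itemize}
\item What is the best ratio? We have not optimized the factor 187, and our $\eps_0$ comes from compactness arguments and is not explicit.
\item Is some constant factor NP-hard to achieve? Our reduction is not polynomial, and it leaves room for an approximation scheme with subexponential running time.
\item The hard trees have many levels of nested rivers. Is there a polynomial-time approximation scheme for trees with a bounded number of levels?
\item Can a constant factor be achieved when the paper is a convex polygon of unbounded aspect ratio, given as part of the input?
\end{itemize}

\end{document}
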